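\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\bB{{\mathbf B}}
\def\bE{{\mathbf E}}
\def\bs{{\mathbf s}}
\def\M{{\mathfrak M}}
\def\mm{{\mathfrak m}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\dbar{\bar\partial}
\def\vir{^{\rm vir}}

\title{A short comparison of algebraic and symplectic\\
Gromov-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $m$, let $A\in H_2(X;\ZZ)$ and let $g,n\ge0$. The GW-invariants of $X$ are multi-linear maps
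$$
\gamma^X_{A,g,n}: H^*(X;\QQ)^{\times n}\times H^*(\overline M_{g,n};\QQ)\longrightarrow\QQ
$$
that count holomorphic maps of class $A$ from $n$-pointed curves of genus $g$ to $X$. To define them, one pulls the cohomology classes back to the moduli space $M=\overline M_{g,n}(X,A)$ of stable maps and evaluates them on a virtual cycle of complex dimension
$$
d=c_1(X)\cdot A+(m-3)(1-g)+n .
$$

After the work of Ruan and Tian on semi-positive manifolds \cite{RT}, such cycles were constructed in two ways. The algebraic cycle $[M]\vir\in A_d(M)_\QQ$ is due to Li and Tian \cite{LT1} and to Behrend and Fantechi \cite{BF,Be}. It comes from the obstruction theory of stable maps. Symplectic constructions were given in \cite{FO,LT2,Ru,Si1}. In \cite{LT2}, the space $M$ is the zero set of the section $\Phi(u)=\dbar u$ of a bundle $\bE$ over the space $\bB$ of differentiable stable maps, and the virtual cycle is an Euler class $e[\Phi:\bB\to\bE]\in H_{2d}(\bB;\QQ)$. We give a short proof of the Comparison Theorem of Li and Tian \cite{LT3}.

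\begin{theo}\label{main}
Let $X$ be a smooth projective variety and $\omega$ a K\"ahler form on $X$. For all $A$, $g$ and $n$, the image of $[M]\vir$ in $H_{2d}(\bB;\QQ)$ is $e[\Phi:\bB\to\bE]$. Hence the algebraic GW-invariants of $X$ are equal to the GW-invariants of the symplectic manifold $(X,\omega)$.
\end{theo}

Siebert \cite{Si2} independently proved the same statement for the constructions of \cite{Be} and \cite{Si1}. Both proofs have three main parts. They construct holomorphic Kuranishi models from the Cauchy-Riemann equation. They identify the obstruction theory of these models with the algebraic one. They then degenerate the graphs of the Kuranishi maps to cones and compare the cones globally.

More recently, Oh and Thomas \cite{OT} attached to any projective scheme with a perfect obstruction theory a global smooth Kuranishi chart that is holomorphic to first order along the scheme. They showed, again by a limit of graphs, that its Euler class is the virtual cycle. Their chart is built from the obstruction theory, so its relation to the Cauchy-Riemann equation is a separate question.

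The proof below uses none of the three parts. Its model is the following computation. Let $M$ be a compact subspace of a complex manifold $Y$, and let $\sigma$ be a continuous section of a complex vector bundle $V$ on $Y$. Blow up $M$, and let $\delta$ be a local equation of the exceptional divisor $D$. Suppose that
\begin{equation}\label{star}
\text{$\sigma/\delta$ extends continuously over $D$ and is nowhere zero.}
\end{equation}
Then $\cO(D)$ splits off from the pull back of $V$. It follows that the Euler class of $(V,\sigma)$ is a component of $c(V)\cap\bs(M,Y)$, where $\bs(M,Y)$ is the Segre class. A formula of Siebert \cite{Si3} expresses $[M]\vir$ in the same form, and it involves the obstruction theory only through its Chern classes.

We therefore embed the moduli space $M$ in a smooth algebraic orbifold $Y$. One application of the inverse function theorem identifies a neighborhood of $M$ in $Y$ with a finite dimensional reduction of $\Phi$. It remains to check \eqref{star}. Near a point of $D$, we cut the domain curve into pieces and extend the universal map off $D$ on each piece. The extensions disagree by a multiple of $\delta$, and this gives the continuity of $\sigma/\delta$. If $\sigma/\delta$ vanished at the point, they could be corrected so as to agree on a subscheme not contained in $D$. This would contradict the universal property of $M$.

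Several ingredients are borrowed. Reduction by one global bundle goes back to Siebert \cite{Si1} and Ruan \cite{Ru}; see also \cite{AMS,HS}. Condition \eqref{star} is a weak form of the requirement in \cite{OT} that a smooth section generate the ideal of $M$. The blow-up computation is the topological version of a standard one in \cite{Fu}. Working only with holomorphic maps near the nodes is a device used in \cite{Si2,RRS}. We take as given the constructions of the two cycles, including the purely algebraic fact that \cite{LT1} and \cite{Be} define the same cycle \cite{KKP}. No result of \cite{LT3}, \cite{Si2} or \cite{OT} is used.

Section two recalls the symplectic construction. Section three builds $Y$ and identifies it with a reduction of $\Phi$. The last section recalls the algebraic construction, verifies \eqref{star} and proves the theorem.

\section{Symplectic construction of the virtual cycle}

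This section fixes notation and states what we use from \cite{LT2}. Dimensions and ranks are complex, and homology has rational coefficients. Orbifolds need not be effective. Their homology is that of the underlying space, and a chart with group $G$ has weight $1/|G|$ in the fundamental cycle. Bundles are orbifold bundles.

The invariants of $(X,\omega)$ can be computed with any compatible almost complex structure, and we use the complex structure of $X$. Let $\bB$ be the space of $n$-pointed stable $C^\ell$-maps $u:C\to X$ of genus $g$ and class $A$, where $\ell\ge2$. Convergence in $\bB$ means convergence of the domains, together with uniform convergence of the maps and $C^\ell$-convergence away from the nodes. The fiber of $\bE$ at $u$ consists of the $(0,1)$-forms with values in $u^*T_X$. Distinct points of $\Phi^{-1}(0)$ have disjoint neighborhoods in $\bB$. Since $M$ is compact, the continuous bijection $M\to\Phi^{-1}(0)$ is a homeomorphism. Only a neighborhood of $M$ in $\bB$ matters, and we shrink it freely.

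Let $w\in M$ be the class of $f:(\Sigma,x)\to X$, with automorphism group $G$. Choose a $G$-invariant set of smooth unmarked points $z_1,\dots,z_k$ at which $f$ is an immersion, such that $(\Sigma,x,z)$ is a stable curve. Choose local complex hypersurfaces $H_a\subset X$ transversal to $f$ at $z_a$, the same for all points of a $G$-orbit. Let $C\to S$ be the universal deformation of $(\Sigma,x,z)$. The group $G$ acts on it, permuting the sections $z_a$. A neighborhood of $w$ in $\bB$ is the quotient by $G$ of the set of pairs
\begin{equation}\label{chart}
(s,\ u:C_s\to X)\ \text{ near }(0,f),\qquad u(z_a(s))\in H_a\quad(1\le a\le k).
\end{equation}
We call this a {\it chart at $w$}.

An {\it inhomogeneous term} on the chart is a smooth section $\nu$ of $\Lambda^{0,1}_{C/S}\boxtimes T_X$ over $C\times X$ that vanishes over a neighborhood of the nodes. Its restrictions to the graphs of the maps $u$ form a section of $\bE$. Consider a finite dimensional $G$-invariant space of such terms whose restriction to $w$ is injective and spans $H^1(\Sigma,f^*T_X)$. Near $w$ it gives a subbundle of $\bE$, whose preimage under $\Phi$ is a smooth manifold. These are the {\it smooth approximations} of \cite{LT2}.

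We call a function on a chart {\it weakly smooth} if it is continuous and is smooth on the smooth approximations. The only examples we need are composites of smooth functions with the modulus $s$, with evaluations of $u$ away from the nodes, and with the positions of transversal intersections of $u$ and local hypersurfaces.

\begin{defi}\label{res}
A global resolution is a weakly smooth complex vector bundle $V$ of finite rank on a neighborhood of $M$ in $\bB$, with a complex linear homomorphism $\lambda:V\to\bE$ that has two properties. Locally, $\lambda$ is a finite sum of weakly smooth homomorphisms into the bundles of smooth approximations. At each $w\in M$, the image of $\lambda$ spans $H^1(\Sigma,f^*T_X)$.
\end{defi}

For a global resolution we put
$$
W=\{(u,v)\in V\mid \dbar u=\lambda(v)\},\qquad \sigma(u,v)=v .
$$
Thus $\sigma$ is a section of the pull back of $V$ to $W$, and its zero set is $M$.

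\begin{theo}[\cite{LT2}]\label{euler}
Near $M$, the space $W$ is an oriented orbifold of dimension $d+\operatorname{rank}V$. The class $e[\Phi:\bB\to\bE]$ is the image under $W\to\bB$ of
$$
\sigma^*{\rm Th}(V)\cap[W]\in H_{2d}(W;\QQ),
$$
where ${\rm Th}(V)$ is the Thom class.
\end{theo}

This is the definition of the Euler class in \cite[Theorem 1.2 and its proof]{LT2}, as the intersection of $W$ with the graph of $\sigma$. A resolution is allowed there to have different ranks on different charts, and we need only the case of constant rank. Any resolution may be used, since refinement does not change the class and two resolutions are refined by their direct sum.

Because the complex structure is integrable, the orientation is the complex one. Explicitly, let $W_S$ be the space of solutions $(s,u,v)$ near $(0,f,0)$ with the conditions $u(z_a)\in H_a$ omitted. The tangent space to the fiber of $W_S\to S$ at $(0,f,0)$ is the kernel of the complex linear operator $(\xi,v)\mapsto\dbar\xi-\lambda(v)$. The chart of $W$ is oriented by the complex orientations of this kernel, of $S$, and of the normal lines to the $H_a$.

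\section{A global chart}

We now construct a global resolution for which $W$ is an open subset of an algebraic orbifold. Let $\M$ be the smooth Artin stack of $n$-pointed prestable curves of genus $g$. We write $\pi$ for the projection of the universal curve over $M$, and we use $f$ also for the universal map. Fix a relatively very ample line bundle $\cA$ on the universal curve such that $\cA$ and $f^*T_X\otimes\cA$ have no $H^1$ on any fiber.

\begin{lemm}\label{Y}
There is a smooth separated Deligne-Mumford quotient stack $Y$ of pure dimension, with a smooth representable morphism $Y\to\M$ and a closed embedding $M\subset Y$ over $\M$ whose image is nowhere dense.
\end{lemm}

\begin{proof}
The stack $M$ is a quotient stack with projective coarse moduli space \cite{AGOT,FP}. By \cite[\S\S4--5]{Kr}, such a stack has a closed embedding in a smooth proper Deligne-Mumford quotient stack $Y_0$ on which every coherent sheaf is a quotient of a vector bundle. Choose a vector bundle $\cW$ on $Y_0$ and a surjection $\cW|_M\to\pi_*\cA$. This embeds the universal curve in $\PP(\cW)$.

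Let $Y_1\to Y_0$ parameterize the $n$-pointed prestable curves $C$ in the fibers of $\PP(\cW)$ that have genus $g$, degree $\deg\cA$ and $H^1(\cO_C(1))=0$. By the theory of Hilbert schemes, $Y_1$ is quasi-projective over $Y_0$. Hence $M\to Y_1$ is a closed embedding. The Euler sequence gives $H^1(T_{\PP(\cW)/Y_0}|_C)=0$, so $Y_1\to Y_0\times\M$ is smooth.

Pass to the open substack where the automorphism groups act faithfully on the curves. It contains $M$ and is representable over $\M$. Multiplying its components by affine spaces of suitable positive dimensions gives $Y$.
\end{proof}

Let $T=T_{Y/\M}$, and fix a Hermitian metric on $T$. The fiber $Y_C$ of $Y$ over a pointed curve $C$ is then a Hermitian manifold, and a holomorphic stable map $u:C\to X$ defines a point $[u]\in Y_C$. For a chart at $w$, we put $Y_S=Y\times_\M S$ and $M_S=M\times_\M S$. Then $Y_S\to S$ is a submersion of complex manifolds, and the closed subspace $M_S\subset Y_S$ represents the stable maps from the fibers of $C\to S$ to $X$. By averaging fiber coordinates, we identify $Y_S$ near $[f]$ with an open subset of $S\times T_w$, equivariantly for $G$.

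The first step is to extend $u\mapsto[u]$ to maps that are not holomorphic. Choose holomorphic sections $p_1,\dots,p_l$ of $C\to S$ away from the nodes, such that no nonzero element of $H^0(\Sigma,f^*T_X)$ vanishes at all of them. Adding their translates, we may assume that $G$ permutes them. The equivariant map
$$
{\rm ev}:M_S\longrightarrow S\times X^l,\qquad (s,u)\longmapsto\bigl(s,u(p_1(s)),\dots,u(p_l(s))\bigr)
$$
is injective on the Zariski tangent space at $[f]$, so it is a closed embedding of germs. Hence there is a holomorphic germ $\kappa:S\times X^l\to S\times T_w$ over $S$ for which $\kappa\circ{\rm ev}$ is the inclusion $M_S\subset Y_S$. We average $\kappa$ over $G$. The expression $\kappa({\rm ev}(s,u))$ makes sense for every $u$ in the chart. It assigns to each $u:C\to X$ in a neighborhood of $w$ a point of $Y_C$, equal to $[u]$ when $u$ is holomorphic.

Cover $M$ by finitely many such neighborhoods $U_i$, and call the assignments $r_i$. Let $\chi\ge0$ be a smooth function on $Y$ whose support meets $M$ in a compact set $K\subset U_i$. Since $K$ and $M-U_i$ have disjoint neighborhoods in $\bB$, the germ of $\chi\circ r_i$ along $M\cap U_i$ extends by zero to a neighborhood of $M$. Normalizing such functions gives a weakly smooth partition of unity $\{\chi_i\}$ near $M$, subordinate to $\{U_i\}$.

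For $u$ near $M$ we define
$$
r(u)=\text{the center of mass in $Y_C$ of the points $r_i(u)$ with weights $\chi_i(u)$}.
$$
Recall from \cite{Ka} that the center of mass of nearby points $y_i$ of a Riemannian manifold is the unique nearby solution $y$ of $\sum\chi_i\exp_y^{-1}(y_i)=0$. It depends smoothly on the points, the weights and the metric. In coordinates, the center of the points $y+\eta_i$ is
\begin{equation}\label{cm}
y+\sum\chi_i\eta_i+O(\max|\eta_i|^2).
\end{equation}
So $r$ is a weakly smooth map from a neighborhood of $M$ in $\bB$ to $Y$. It preserves the domain curve and is the identity on $M$.

Now fix any $w\in M$ and a chart at $w$. Call $i$ {\it active} if $\chi_i$ does not vanish identically near $w$. For such $i$, and for $u:C_s\to X$ near $f$, the point $r_i(u)\in Y_S$ is found by the following recipe. Mark the points where $u$ meets the hypersurfaces of the $i$-th chart, identify the marked curve with a fiber of the $i$-th family, evaluate $u$ at the chosen sections, and apply $\kappa$. Apart from $s$, the recipe uses only the restriction of $u$ to a neighborhood of a finite set $P$ of smooth points of $\Sigma$. We take one $P$ for all active $i$. Then $r_i$, $\chi_i$ and $r$ make sense for $C^1$-maps $u$ defined only near $P$, and they are $C^1$-functions of $(s,u)$. We write $dr_i$ and $dr$ for the derivatives in $u$ at $(0,f)$.

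\begin{lemm}\label{r}
Let $i$ be active. Let $s:(N,o)\to(S,0)$ be a holomorphic map from a germ of a complex space, possibly non-reduced, with maximal ideal $\mm$. Let $F$ be a holomorphic map to $X$ from a neighborhood of $P$ in $C_N=C\times_SN$ that equals $f$ over $o$.
\begin{enumerate}
\item[(a)] The recipe gives a holomorphic lift $r_i(F):N\to Y_S$ of $s$, compatible with base change. If $F$ is the restriction of a family of stable maps, then $r_i(F)$ is its classifying map $N\to M_S$.
\item[(b)] The vector $dr_i(\xi)\in T_w$ is a complex linear function of $\xi|_P$. If $\delta\in\mm$ satisfies $\delta\mm=0$ and $\xi$ is a holomorphic section of $f^*T_X$ near $P$, then
$$r_i(F+\delta\xi)=r_i(F)+\delta\,dr_i(\xi).$$
\item[(c)] We have $dr=\sum\chi_i(w)\,dr_i$, and $dr$ is injective on $H^0(\Sigma,f^*T_X)$.
\end{enumerate}
\end{lemm}

\begin{proof}
By transversality, $F$ meets the hypersurfaces along holomorphic sections of $C_N\to N$. The other steps of the recipe are holomorphic operations. With the defining property of $\kappa$, this gives (a).

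If $f$ meets the hypersurface $\{h=0\}$ at $z$, the variation $\xi$ moves $z$ to first order by $-dh(\xi(z))/(h\circ f)'(z)$. This is complex linear in $\xi(z)$, so the chain rule gives the first part of (b). When $\delta\mm=0$, the first order expansion in $\delta\xi$ is exact and its coefficients may be evaluated at $o$. This is the second part.

The formula in (c) follows from \eqref{cm}. By (a) and (b) over the dual numbers, every $dr_i$ restricts on $H^0(\Sigma,f^*T_X)$ to the tangent map of the embedding $M_S\subset Y_S$. Hence so does $dr$.
\end{proof}

The second step is to find the bundle $V$. Let $\Omega^0_w$ be the space of sections of $f^*T_X$ on $\Sigma$ that are smooth away from the nodes and holomorphic near them. Let $\Omega^{0,1}_w$ be the space of smooth $f^*T_X$-valued $(0,1)$-forms that vanish near the nodes. The corresponding sheaves form a fine resolution, so $\dbar:\Omega^0_w\to\Omega^{0,1}_w$ computes $H^*(\Sigma,f^*T_X)$. By Lemma \ref{r}(c) there is an exact sequence
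\begin{equation}\label{Qw}
0\longrightarrow\Omega^0_w\xrightarrow{(\dbar,\,dr)}\Omega^{0,1}_w\oplus T_w\xrightarrow{\ q\ }Q_w\longrightarrow0,
\end{equation}
which defines a finite dimensional space $Q_w$.

To assemble these spaces into a bundle, consider the exact sequence of vector bundles on the universal curve
$$
0\to f^*T_X\to\cN_0\to\cN_1\to0,\qquad \cN_0=f^*T_X\otimes\cA\otimes\pi^*(\pi_*\cA)^\vee .
$$
Neither $\cN_0$ nor $\cN_1$ has $H^1$ on a fiber. So $E_j=\pi_*\cN_j$ is a vector bundle, and $[E_0\to E_1]$ represents $R\pi_*f^*T_X$. Patch local holomorphic projections $\cN_0\to f^*T_X$ by a partition of unity that is smooth along the fibers and is locally constant along them near the nodes. Call the resulting projection $\Pi$. Its fiberwise derivative $\dbar\Pi$ vanishes near the nodes and factors through $\cN_1$. The chain map
$$
(\Pi,\dbar\Pi):[E_0\to E_1]_w\longrightarrow[\Omega^0_w\to\Omega^{0,1}_w]
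$$
induces the identity on $H^0$ and, up to sign, the connecting isomorphism on $H^1$. Map $E_0$ to $T$ by $dr\circ\Pi$, which is continuous in $w$. Comparing with \eqref{Qw}, we get an exact sequence
\begin{equation}\label{Q}
0\longrightarrow E_0\longrightarrow E_1\oplus T|_M\longrightarrow Q\longrightarrow0 .
\end{equation}
It makes the spaces $Q_w$ into a continuous complex vector bundle $Q$ on $M$.

Up to isomorphism, $Q$ extends to a smooth Hermitian bundle on a neighborhood of $M$ in $Y$. Indeed, $Y$ is the quotient of a manifold by a compact Lie group. So $Q$ is the image of an invariant projector on a trivial bundle whose fiber is a representation \cite[\S2]{Se}, and we can approximate it by a smooth invariant projector defined near $M$. We keep the name $Q$ for the extension and put $V=r^*Q$.

Before choosing $\lambda$, we describe the maps near $f$ by a fixed Banach space. Choose $m$ rational functions on $X$, written together as $g_0$, that are local coordinates at the image of one point of each component of $\Sigma$. They are then local coordinates at $f(z)$ for all $z$ outside a finite set.

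Near each node, the family $C$ has the form $\zeta_1\zeta_2=t(s)$. We call the region $|\zeta_1|,|\zeta_2|\le1$ a {\it neck}; by rescaling it can be made as small as we like. Take small closed disks around the smooth points of the finite set and around one further point. Let $\Sigma_0$ be the closure of the complement of the necks and disks. This cuts $\Sigma$ along a union $\Gamma$ of disjoint circles into compact {\it pieces} $\Sigma_\alpha$, none of which contains a component of $\Sigma$. For $\alpha\ne0$, let $g_\alpha$ be a coordinate chart of $X$ around $f(\Sigma_\alpha)$. Through $g_\alpha$, maps from any piece $\Sigma_\alpha$ to $X$ that are close to $f$ become $\CC^m$-valued functions.

We always arrange that $\Gamma$ and the necks avoid $P$, and that $\dbar\Pi$ and the finitely many inhomogeneous terms in use vanish near the necks. We trivialize the complement of the necks smoothly over $S$, respecting the coordinates $\zeta_j$ on its boundary. Every $C_s$ is then cut in the same way as $\Sigma$.

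Let $\cB$ be the Banach space of the following tuples $u=(u_\alpha)$. If $\Sigma_\alpha$ is not a neck, $u_\alpha$ lies in the H\"older space $C^{1,1/2}(\Sigma_\alpha,\CC^m)$. On a neck,
$$
u_\alpha=a+\varphi_1(\zeta_1)+\varphi_2(\zeta_2),
$$
where $a\in\CC^m$ and each $\varphi_j$ is holomorphic on the unit disk, $C^{1,1/2}$ up to the boundary, and zero at the origin. By Laurent expansion, these are exactly the holomorphic functions with $C^{1,1/2}$ boundary values on the neck of $C_s$, for every $s$. For $u$ near $f$, put
$$
\Psi_s(u)=\bigl(\dbar u_\alpha\text{ on the pieces other than necks};\ \ u_0-g_0g_\alpha^{-1}(u_\alpha)\text{ on }\Gamma\bigr).
$$
Here $\dbar$ is taken on $C_s$, whose $(0,1)$-forms are identified with those of $\Sigma$ by projection. We call the second component the {\it jump} of $u$. The values of $\Psi_s$ lie in the fixed Banach space $\cF$ of pairs consisting of a $C^{0,1/2}$ form and a $C^{1,1/2}$ function on $\Gamma$. The parameter $t$ enters only through terms such as $\varphi_2(t/\zeta_1)$ on $|\zeta_1|=1$. Hence $\Psi$ is smooth in $(s,u)$ and holomorphic in $u$. Let $L$ denote its derivative in $u$.

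\begin{lemm}\label{lin}
At every point of $M_S$ near $[f]$, the operator $(L,dr):\cB\to\cF\oplus T$ is injective and its cokernel is the fiber of $Q$. Under this identification, a smooth form $\eta$ vanishing near the necks, with zero jump, and a vector $\tau\in T$ together represent $q(\eta,\tau)$. Moreover, if $\nu$ is an inhomogeneous term, then $q(\nu,0)$ is a continuous local section of $Q$ on $M$.
\end{lemm}

\begin{proof}
Regard $\cB$ and $\cF$ as the global sections of sheaves on the curve. The kernel sheaf of $L$ is $\cO(f^*T_X)$ by Morera's theorem. The operator $L$ is locally onto, because Cauchy integrals solve both the $\dbar$-equation and the jump problem in H\"older spaces. Both sheaves are acyclic, since they are fine except for the holomorphic functions on the necks, where $\dbar$ is globally solvable. So $L$ computes the cohomology of $f^*T_X$. It is quasi-isomorphic to the Dolbeault complex through their common subcomplex, which consists of the smooth sections holomorphic near the necks and the smooth forms vanishing there. The first two assertions now follow from \eqref{Qw}.

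The operators $(L,dr)$ form a continuous family of injective Fredholm operators, so their cokernels form a continuous vector bundle. The bundle $E_1\oplus T$ maps onto it continuously, by $\dbar\Pi$ and the identity. Hence it is the bundle $Q$ of \eqref{Q}. An inhomogeneous term gives a continuous map to $\cF$, and the last assertion follows.
\end{proof}

\begin{lemm}\label{lambda}
There are a global resolution $\lambda:V\to\bE$ and a weakly smooth complex linear homomorphism $\mu:V\to r^*T$ such that $q\circ(\lambda,\mu):Q_w\to Q_w$ is invertible for every $w\in M$.
\end{lemm}

\begin{proof}
Given $w$, choose a $G$-equivariant right inverse $(\lambda_w,\mu_w)$ of $q$ in \eqref{Qw}. The image of $\lambda_w$ spans $H^1(\Sigma,f^*T_X)$. Extend the forms in this image from the graph of $f$ to inhomogeneous terms, linearly and, by averaging, equivariantly. Using equivariant trivializations of $Q$ and $T$ near $w$, we obtain an extension of $(\lambda_w,\mu_w)$ to a neighborhood of $w$ in $\bB$. By Lemma \ref{lin}, if the neighborhood is small then
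$$
\|q\circ(\lambda_w,\mu_w)-1\|<1
$$
at all of its points in $M$. This condition is convex. We cover $M$ by finitely many such neighborhoods and patch with a weakly smooth partition of unity.
\end{proof}

Let $W$ be defined by this resolution. Using the exponential map of the fibers $Y_C$, we put
$$
\rho(u,v)=\exp_{r(u)}(-\mu(v)).
$$

\begin{prop}\label{WY}
The map $\rho$ is an isomorphism of oriented topological orbifolds from a neighborhood of $M$ in $W$ onto a neighborhood $Y^\circ$ of $M$ in $Y$. It is the identity on $M$.
\end{prop}

\begin{proof}
The last assertion is clear. Fix $w$, and enlarge $P$ by the points $z_a$ of the charts used to define $\lambda$ near $w$. Trivialize $Q$ near $[f]\in Y_S$. From now on, a point of $Y_S$ over a given $s$ is written as its coordinate in $T_w$. Define, near $(f,0)$,
\begin{equation}\label{Theta}
\Theta_s:\cB\times Q_w\longrightarrow\cF\times T_w,\qquad
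\Theta_s(u,v)=\bigl(\Psi_s(u)-\lambda(v),\ \rho(u,v)\bigr).
\end{equation}
This map is $C^1$ in $(s,u,v)$. Its derivative in $(u,v)$ at $(0,f,0)$ is
$$
(\xi,v)\longmapsto(L\xi,\,dr(\xi))-(\lambda(v),\mu(v)).
$$
By Lemmas \ref{lin} and \ref{lambda}, this is a complex linear isomorphism, and the same holds at the nearby points of $M_S$. So $\Theta_s$ has a local inverse, which is $C^1$ jointly with $s$.

A zero of the first component of $\Theta$ is a continuous, piecewise $C^1$ solution of $\dbar u=\lambda(v)$. It is therefore a weak solution, and is smooth. Conversely, every solution near $(0,f,0)$ is holomorphic on the necks, so it lies in $\cB$. On solutions the topologies of $\cB$ and $\bB$ agree, by the interior elliptic estimates and the Cauchy formulas for $a,\varphi_1,\varphi_2$. Hence the zero set is $W_S$, and $\rho:W_S\to Y_S$ is a local $C^1$-diffeomorphism over $S$. It preserves orientations, because its fiber derivative at $(0,f,0)$ is complex linear.

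The fiber $O$ through $[f]$ of the submersion $Y_S\to Y$ has dimension $k$. It lies in $M_S$ and consists of the same map $f$ with the points $z_1,\dots,z_k$ moved. The map $\rho$ is the identity on $O$. Since $f$ is transversal to the $H_a$, the $k$ equations in \eqref{chart} restrict to holomorphic coordinates on $O$. Their zero set in $W_S$, which is the chart of $W$, is thus carried to a transversal slice of $Y_S\to Y$, with the orientation of $Y$.

The stabilizer of $w$ is $G$ in both $W$ and $Y$. So $\rho:W\to Y$ is a local isomorphism of oriented orbifolds at each point of $M$. As it is injective on the compact set $M$ and $Y$ is Hausdorff, it is injective near $M$.
\end{proof}

We use $\rho$ to regard $V$ and $\sigma$ as a continuous bundle and section on $Y^\circ$. Then $V|_M=Q$ and $\sigma^{-1}(0)=M$.

\section{The proof of the comparison theorem}

We first recall the algebraic cycle, in the form given in \cite{BF,Be}; by \cite{KKP} it is the cycle of \cite{LT1}. Let $C_{M/Y}$ be the normal cone of $M$ in $Y$. The obstruction theory of $M$ relative to $\M$ gives a closed embedding of cone stacks $[C_{M/Y}/T]\subset[E_1/E_0]$. Its preimage is a cone $K\subset E_1$, and $[M]\vir$ is the intersection of $K$ with the zero section. We need only the existence of this embedding. We use the results of \cite{Fu} for Deligne-Mumford stacks as in \cite{Vi}, and write $\{\ \}_d$ for the part of dimension $d$.

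\begin{lemm}[Siebert \cite{Si3}]\label{segre}
$[M]\vir=\bigl\{c(E_1)\,c(T)\,c(E_0)^{-1}\cap\bs(M,Y)\bigr\}_d$.
\end{lemm}

\begin{proof}
By \cite[Example 4.1.8]{Fu}, we have $[M]\vir=\{c(E_1)\cap\bs(K)\}_d$. The fiber product $K'$ of $K$ and $C_{M/Y}$ over $[C_{M/Y}/T]$ lies in exact sequences of cones
$$
0\to T|_M\to K'\to K\to0,\qquad 0\to E_0\to K'\to C_{M/Y}\to0 .
$$
By \cite[Example 4.1.6]{Fu}, they give $\bs(K)=c(T)\cap\bs(K')$ and $\bs(M,Y)=c(E_0)\cap\bs(K')$. The formula follows.
\end{proof}

Let $b:\hat Y\to Y^\circ$ be the blow-up of $M$, taken with its scheme structure. Let $D=b^{-1}(M)$ be the exceptional Cartier divisor.

\begin{prop}\label{key}
If $\delta$ is a local equation of $D$, then $b^*\sigma/\delta$ extends over $D$ to a continuous and nowhere zero section of $b^*V$.
\end{prop}

\begin{proof}
Let $N$ be a small uniformizing neighborhood in $\hat Y$ of a point $o\in D$, and let $w=b(o)$. We use the notation of section three at $w$. Since $Y_S\to Y$ is smooth, $b$ lifts to a holomorphic map
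$$
\beta=(s,\tau):N\longrightarrow Y_S\subset S\times T_w,\qquad\beta(o)=[f].
$$
As a complex space, $\beta^{-1}(M_S)$ is $D=\{\delta=0\}$. In particular, we have a family of stable maps $f_D:C_D\to X$.

We begin by extending $f_D$ on each piece. A slightly enlarged open piece of $\Sigma$ has no compact component, so it is Stein. A Stein subvariety of a complex space has a basis of Stein neighborhoods \cite{Siu}. By Cartan's Theorem B, the function $g_\alpha\circ f_D$ therefore extends to a holomorphic function $F_\alpha$ on a neighborhood of $\Sigma_\alpha$ in $C_N$. After shrinking $N$, the restrictions of $F=(F_\alpha)$ to the fibers give a continuous map $y\mapsto F_y$ from $N$ to $\cB$.

The jump of $F$ is holomorphic near $\Gamma$ in $C_N$ and vanishes on $C_D$. So it equals $\delta h$ with $h$ holomorphic. By Lemma \ref{r}(a), for each active $i$ the map $r_i(F)$ is holomorphic and agrees with $\beta$ on $D$. So
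\begin{equation}\label{theta}
r_i(F)=\tau+\delta\theta_i
\end{equation}
with $\theta_i:N\to T_w$ holomorphic. By \eqref{cm}, it follows that $r(F)=\tau+\delta\theta$, where $\theta$ is continuous and equals $\sum\chi_i\theta_i$ at the points of $D$. Altogether,
\begin{equation}\label{approx}
\Theta_{s(y)}(F_y,0)=(0,\tau(y))+\delta(y)\,\epsilon(y),\qquad \epsilon=\bigl((0,h),\theta\bigr),
\end{equation}
and $\epsilon:N\to\cF\times T_w$ is continuous.

Let $\Lambda_s$ be the $Q_w$-component of $\Theta_s^{-1}$. By definition, $b^*\sigma(y)=\Lambda_{s(y)}(0,\tau(y))$. On the other hand, $\Lambda_{s(y)}$ vanishes at the point \eqref{approx}. Hence
$$
b^*\sigma=-\int_0^1 d\Lambda_s\big|_{(0,\tau)+t\delta\epsilon}\,(\delta\epsilon)\,dt .
$$
As $y$ tends to a point $y_0\in D$, the derivative in the integrand converges in norm, uniformly in $t$, to the derivative $\Lambda'_{y_0}$ of $\Lambda_{s(y_0)}$ at $(0,\tau(y_0))$. This operator is complex linear, because $\beta(y_0)\in M_S$. Therefore
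$$
b^*\sigma(y)/\delta(y)\longrightarrow-\Lambda'_{y_0}\bigl(\epsilon(y_0)\bigr).
$$
The limit is continuous in $y_0$, so $b^*\sigma/\delta$ extends continuously.

The extension has no zeros off $D$. Suppose that it vanishes at $o$. The kernel of $\Lambda'_o$ is the image of $(L,dr)$, so there is a $\xi=(\xi_\alpha)\in\cB$ with
\begin{equation}\label{xi}
L\xi=(0,h_o),\qquad dr(\xi)=\theta(o).
\end{equation}
The first equation says that the $\xi_\alpha$ are holomorphic sections of $f^*T_X$ on the pieces, with jump $h_o$. Since $h_o$ is holomorphic near $\Gamma$, Morera's theorem extends each $\xi_\alpha$ holomorphically across $\Gamma$.

By Nakayama's lemma, $\delta\notin\delta\mm$ in $\cO_{N,o}$. By Krull's theorem, $\delta\notin\delta\mm+\mm^j$ for some $j$. Let $Z\subset N$ be the Artinian subspace defined by $\delta\mm+\mm^j$. On $Z$ we have $\delta\ne0$ and $\delta\mm=0$. Over $Z$, the maps $F_\alpha-\delta\xi_\alpha$ have jump $\delta h-\delta h_o=0$. They therefore glue to a deformation $f_Z:C_Z\to X$ of $f$, which is algebraic by GAGA. Let $[f_Z]:Z\to M_S$ be its classifying map. By Lemma \ref{r}(a), (b) and \eqref{theta},
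$$
[f_Z]=r_i(F-\delta\xi)=\tau+\delta\bigl(\theta_i(o)-dr_i(\xi)\bigr)
$$
for every active $i$. So the vectors $\theta_i(o)-dr_i(\xi)$ are all equal. Their average with weights $\chi_i(w)$ is $\theta(o)-dr(\xi)$, which is zero by \eqref{xi}. Hence they all vanish, and $\beta|_Z=[f_Z]$ factors through $M_S$. This means that $Z\subset D$, that is, $\delta=0$ on $Z$. The contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Q} and the Riemann-Roch theorem, $V$ has rank $\dim Y-d$, and
$$
c(V|_M)=c(E_1)\,c(T)\,c(E_0)^{-1}.
$$
Proposition \ref{key} gives an injective homomorphism of continuous complex vector bundles $\cO(D)\to b^*V$ that takes the canonical section $1_D$ to $b^*\sigma$. Write $b^*V=\cO(D)\oplus V'$, so that $b^*\sigma=(1_D,0)$. Thom classes are multiplicative, $b_*[\hat Y]=[Y^\circ]$, and $1_D^*{\rm Th}(\cO(D))\cap[\hat Y]=[D]$ by \cite[\S19.1]{Fu}. Hence, in $H_{2d}(Y^\circ;\QQ)$,
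\begin{align*}
\sigma^*{\rm Th}(V)\cap[Y^\circ]
&=b_*\bigl(c_{\rm top}(V')\cap[D]\bigr)\\
&=\bigl\{c(V|_M)\cap b_*\bigl(c(\cO(D))^{-1}\cap[D]\bigr)\bigr\}_d\\
&=\bigl\{c(V|_M)\cap\bs(M,Y)\bigr\}_d ,
\end{align*}
where the last step is \cite[Corollary 4.2.2]{Fu}. By Lemma \ref{segre}, the last class is the image of $[M]\vir$. By Theorem \ref{euler} and Proposition \ref{WY}, the first class is sent to $e[\Phi:\bB\to\bE]$ by the map $Y^\circ\to W\to\bB$, which restricts to the inclusion on $M$. So the two virtual cycles agree in $H_{2d}(\bB;\QQ)$.

Both sets of GW-invariants are obtained by pairing this class with classes pulled back from $X^n\times\overline M_{g,n}$ to $\bB$. They are therefore equal.
\end{proof}

\end{document}
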